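\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Damped and Undamped Breathing of Trapped Imbalanced Quantum Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a two-component quantum droplet is given too many atoms of one species, the surplus forms a gas into which the breathing mode can decay. The decay rate has so far been obtained from simulations. This work derives it in closed form for large droplets in weak harmonic traps, for any ratio of the intraspecies scattering lengths, and for imbalances from the onset of emission to the dissolution of the droplet. The rate is not monotonic in the imbalance: it rises to a maximum at an explicit gas density, and then falls as the $-3/2$ power of that density. For weak net attraction and $a_{22}/a_{11}>25/9$, there is one gas density at which the rate vanishes, making the mode a bound state in the continuum. For droplets of any size, emission into a dense gas is shown to scale as the $5/2$ power of the net attraction.
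\end{abstract}

\maketitle

\section{INTRODUCTION \label{sec:intro}}

An attractive mixture of two Bose gases can form a self-bound liquid, in which the Lee-Huang-Yang (LHY) energy of quantum fluctuations \cite{lee} halts the mean-field collapse \cite{petrov}. Such quantum droplets have been made from both homonuclear \cite{cabrera,semeghini} and heteronuclear \cite{derrico} mixtures. Their collective modes measure the compressibility and surface tension of the liquid, and are well understood when the two densities are locked in a fixed ratio \cite{petrov,hu,mitsuhashi}.

Away from this ratio, the droplet core absorbs only a small excess of one component, and the rest remains outside as a gas. He \emph{et al.}\ \cite{he} obtained the liquid-gas coexistence curve, the critical points at which it ends, and the sound speeds of the liquid (see also Ref.~\cite{gu}). Pelayo \emph{et al.}\ \cite{pelayo} simulated the formation and expansion of the corresponding trapped states.

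The excess atoms also damp the droplet. Flynn \emph{et al.}\ found numerically that the breathing mode decays once its frequency exceeds the binding energy of a majority atom \cite{flynn1}. The work closest to the present one, Ref.~\cite{flynn2}, added a harmonic trap. For equal intraspecies scattering lengths and one droplet size, the fitted decay rate fell with increasing imbalance, and other sizes were stated to behave in a qualitatively similar way. More recent numerical studies treat one \cite{ritu} and two \cite{bristy} dimensions. Reference~\cite{bristy} finds droplet modes embedded in the continuum of the gas, and leaves the resulting relaxation as an open problem. None of these works gives a formula for the decay rate.

This paper derives such a formula, \cref{eq:main}. It shows that for large droplets the trend of Ref.~\cite{flynn2} is reversed at low gas density and recovered at high density. It also shows that unequal scattering lengths can switch the decay off.

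\Cref{sec:mod} sets out the model and the limits taken, and \cref{sec:gs} collects the ground-state properties that are needed. \Cref{sec:breath} derives the complex mode frequency and follows it as the imbalance, droplet size and trap strength change. \Cref{sec:silent} locates the undamped modes, and \cref{sec:disc} discusses limitations and extensions.

\section{THE MODEL \label{sec:mod}}

The mixture obeys the equal-mass extended Gross-Pitaevskii equations \cite{petrov},
\begin{gather}
i\partial_t\psi_i=\left[-\tfrac12\nabla^2+V+\frac{\partial\E}{\partial n_i}\right]\psi_i,\qquad n_i=|\psi_i|^2,\qquad V=\tfrac12\omega_r^2r^2,\label{eq:gp}\\
\E=\tfrac12(n_1-\beta n_2)^2-\eps\beta n_1n_2+\tfrac25\alpha X^{5/2},\qquad X=n_1+\beta^2n_2 .
\end{gather}
In terms of the scattering lengths $a_{ij}$,
\begin{equation*}
\beta=\sqrt{\frac{a_{22}}{a_{11}}},\qquad \eps=-1-\frac{a_{12}}{\sqrt{a_{11}a_{22}}}>0,\qquad \alpha^2=\frac{50\beta\eps^3}{27(1+\beta)^6}.
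\end{equation*}
These are the equations and units of Ref.~\cite{flynn2}, with $\eta=-1-\eps$, $\Psi_1=\psi_1$ and $\Psi_2=\sqrt\beta\,\psi_2$. The surface thickness and the binding energy per atom are of order one, and liquid densities are of order $1/\eps$. Component 1 is the majority component. The pressure is $P=\sum_in_i\,\partial\E/\partial n_i-\E$, and the Hessian of $\E$ is
\begin{equation}
G=\begin{pmatrix}1&-\beta(1+\eps)\\-\beta(1+\eps)&\beta^2\end{pmatrix}
+\tfrac32\alpha\sqrt X\begin{pmatrix}1&\beta^2\\\beta^2&\beta^4\end{pmatrix}.\label{eq:G}
\end{equation}

Unless stated otherwise, the droplet radius $R$ is large compared with the surface thickness, so that the breathing frequency $\omega$ is of order $1/R$. The trap is weak, $\omega_r^2R^3\ll1$, so that $V\ll\omega$ across the droplet. The linearised equations are solved by matched asymptotic expansion in $1/R$ at fixed $\eps$. The result is then expanded in $\eps$, whose smallness is already assumed in the form of the LHY term. The orders of the neglected terms are given, but rigorous bounds on them are not claimed.

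\section{GROUND STATES \label{sec:gs}}

A large droplet has a uniform core, with densities $n_1$ and $n_2$, which holds all $N_2=4\pi R^3n_2/3$ minority atoms. If the majority chemical potential $\mu_1$ is positive, the core is surrounded by pure majority gas of density $n_G$. Otherwise $n_G=0$. Moving a minority atom out of the core costs a finite energy \cite{he}.

For $\mu_1\geq0$, equality of $\mu_1$ and of $P$ in the two phases requires
\begin{gather}
D\equiv n_1-\beta n_2-n_G=\eps\beta n_2-\alpha\big(X^{3/2}-n_G^{3/2}\big),\label{eq:D}\\
n_GD+\tfrac12D^2=\eps\beta n_1n_2-\tfrac35\alpha\big(X^{5/2}-n_G^{5/2}\big).\label{eq:P}
\end{gather}
Since $D/n_2=O(\eps)$, to leading order $n_1=n_G+\beta n_2$. Writing $n_G=s^2X$ then gives
\begin{equation}
n_1=\frac{1+\beta s^2}{1+\beta}X,\qquad n_2=\frac{1-s^2}{\beta(1+\beta)}X.\label{eq:dens}
\end{equation}
To the same order, inserting \cref{eq:D} into \cref{eq:P} gives $5\eps\beta^2n_2^2=\alpha X^{5/2}(3-5s^2+2s^5)$. Both sides contain the factor $(1-s)^2$, and cancelling it leaves
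\begin{equation}
X=\frac{3(1+\beta)^2}{2\beta\eps}f^2,\qquad \alpha X^{3/2}=\frac{5f^3}{2\beta},\qquad f(s)=\frac{3(1+s)^2}{3+6s+4s^2+2s^3}.\label{eq:X}
\end{equation}
This is the coexistence curve of Ref.~\cite{he} in a rational parametrisation. It runs from the saturated liquid at $s=0$ to the critical point at $s=1$, where the droplet dissolves. The stiffness of the liquid at fixed $n_1-\beta n_2$ is
\begin{equation}
K=(\beta,1)\,G\,(\beta,1)^T=-2\eps\beta^2+\tfrac32\alpha\beta^2(1+\beta)^2\sqrt X=\tfrac12\eps\beta^2(1-s^2)fg,\qquad g(s)=\frac{3+9s+8s^2}{3(1+s)^3}.\label{eq:K}
\end{equation}
Both $f$ and $g$ equal $1+O(s^2)$. Both decrease, since $f'$ has the sign of $-s(1+3s+s^2)$ and $g'$ that of $-s(1+4s)$.

The chemical potential $\mu_1$ is a convenient measure of the imbalance. For a bound droplet it grows with the excess density in the core, as $\mu_1\simeq n_1-\beta n_2+1/\beta-3/2$. Once $N_G$ excess atoms form a Thomas-Fermi cloud of radius $R_G=\sqrt{2\mu_1}/\omega_r\gg R$, integrating the density $\mu_1-V$ gives
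\begin{equation}
n_G\simeq\mu_1=\left(\frac{15N_G\omega_r^3}{16\sqrt2\,\pi}\right)^{2/5}.\label{eq:mu}
\end{equation}

Between these regimes, where $|\mu_1|\ll1$, the majority component forms a halo much thicker than the surface. At distances $1\ll x=r-R\ll R$, the minority density, the LHY term and the curvature are all negligible. The majority wavefunction $\psi$ then obeys $-\tfrac12\psi''+\psi^3=\mu_1\psi$. The solution that descends from a value of order one at the surface is
\begin{equation}
\psi=\begin{cases}\kappa\coth\kappa x,&\mu_1=\kappa^2\geq0,\\ q/\sinh qx,&\mu_1=-q^2/2\leq0.\end{cases}\label{eq:halo}
\end{equation}
Both forms approach $1/x$ near the surface. At given $N_2$, the imbalance and a weak trap therefore affect the droplet and its surroundings only through $\mu_1$.

\section{BREATHING MODES \label{sec:breath}}

Write $\psi_i=\sqrt{n_i}\,e^{i\theta_i-i\mu_it}$, and take all perturbations to be radial and proportional to $e^{-i\omega t}$. The fluctuation of the local chemical potential is $u_i=-\partial_t\theta_i$, and the velocity is $v_i=u_i'/(i\omega)$. The core, the surface and the exterior are treated in turn.

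In the core, quantum pressure is of relative order $R^{-2}$. Hence $u=G\,\delta n$, while continuity gives $\omega^2\delta n_i=-n_i\nabla^2u_i$. The vector $w_i=\sqrt{n_i}\,u_i$ obeys $\omega^2w=-C\nabla^2w$, where $C_{ij}=\sqrt{n_in_j}\,G_{ij}$. The eigenvalues $c_-^2<c_+^2$ of $C$ are the squared sound speeds. With orthonormal eigenvectors $e_\pm$, the regular solution is
\begin{equation}
w=\sum_\pm A_\pm e_\pm\frac{\sin(\omega r/c_\pm)}{r}.\label{eq:core}
\end{equation}

Let the surface be displaced by $\zeta$. On its outer side, let $\varphi$ be the value of $u_1$, let $J$ be the majority flux relative to the surface, and let $\delta P$ be the pressure fluctuation. Minority atoms cannot escape at frequencies of order $1/R$. Integrating the two continuity equations, the relation $u_1'=i\omega v_1$ and the total momentum balance across the surface gives
\begin{equation}
v_2=\dot\zeta,\qquad n_1(v_1-\dot\zeta)=J,\qquad u_1=\varphi,\qquad n_1u_1+n_2u_2=\delta P,\label{eq:match}
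\end{equation}
with the left-hand sides evaluated in the core at $r=R$. Each omitted term is a time derivative or a curvature integrated over the surface thickness, and is of relative order $1/R$. The surface is thus permeable to majority atoms. Permeable boundary conditions of this kind have been used for nuclei immersed in a neutron superfluid \cite{magierski,urban,martin}.

Outside, only outgoing waves are present until the trap returns them (\cref{sec:trap}). At fixed $n_G>0$ the gas is hydrodynamic, with $u_1=\varphi(R/r)e^{i\omega(r-R)/c_G}$ and $c_G^2=n_G+\tfrac32\alpha n_G^{3/2}$. This gives
\begin{equation}
J=Y\varphi-n_G\dot\zeta,\qquad\delta P=n_G\varphi,\label{eq:ext}
\end{equation}
where the admittance of the gas is
\begin{equation}
Y=\frac{n_G}{c_G}+\frac{in_G}{\omega R}.\label{eq:Yd}
\end{equation}
Hydrodynamics fails when $|\mu_1|\lesssim\omega$. The wave is then launched within the halo, at $x\sim\omega^{-1/2}\ll R$. The Appendix solves the Bogoliubov equations about \cref{eq:halo} exactly, and finds $J=Y_0\varphi-Y_0^2\dot\zeta$ with
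\begin{equation}
Y_0=\begin{cases}\sqrt{\mu_1-i\omega},&\mu_1\geq0,\\ \big(\sqrt{\omega+\mu_1}-i\sqrt{\omega-\mu_1}\big)/\sqrt2,&\mu_1\leq0.\end{cases}\label{eq:Y0}
\end{equation}
Here $|Y_0^2-n_G|\leq\omega$. The density where the wave is launched is $O(\omega)$, so the halo also changes the pressure balance only at relative order $1/R$. \Cref{eq:ext} therefore still holds, with $Y=Y_0$. The two admittances agree in their common range, $\omega\ll\mu_1\ll1$.

Now define the density step $\Delta=n_1-n_G$ and the vector
\begin{equation*}
b=\big(\sqrt{n_1},\,-\Delta/\sqrt{n_2}\big).
\end{equation*}
The last two conditions in \cref{eq:match} become $w(R)=\varphi b$. The first two give $n_1v_1-\Delta v_2=Y\varphi$, which is $b\cdot w'(R)=i\omega Y\varphi$. Substituting \cref{eq:core} yields the equation for the complex mode frequencies,
\begin{equation}
\sum_\pm B_\pm\left(\frac{\omega R}{c_\pm}\cot\frac{\omega R}{c_\pm}-1\right)=i\omega RY,\qquad B_\pm=(b\cdot e_\pm)^2 .\label{eq:secular}
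\end{equation}
No expansion in $\eps$ has been used to reach this equation.

\subsection{Varying imbalance \label{sec:imb}}

The weights $B_\pm$ can be found without the eigenvectors. Let $b^\perp=(\Delta/\sqrt{n_2},\sqrt{n_1})$ be $b$ rotated through a right angle. Evaluating $b^\perp\cdot Cb$ in the eigenbasis and in the original basis gives
\begin{equation}
B_+B_-(c_+^2-c_-^2)^2=\frac{n_1}{n_2}X^2\Sigma^2,\qquad X\Sigma\equiv(\Delta,n_2)\,G\,(n_1,-\Delta)^T .\label{eq:BB}
\end{equation}
From \cref{eq:G},
\begin{equation*}
X\Sigma=D(n_1+\beta\Delta)-\eps\beta(n_1n_2-\Delta^2)+\tfrac32\alpha\sqrt X(\Delta+\beta^2n_2)(n_1-\beta^2\Delta).
\end{equation*}
Every term is already $O(\eps X^2)$, so at leading order $\Delta$ may be replaced by $\beta n_2$. Using \cref{eq:D} for $D$, and then \cref{eq:dens,eq:X,eq:K},
\begin{gather}
\Sigma=\tfrac12\alpha X^{3/2}(1-3s^2+2s^3)-\frac{\beta Kn_2^2}{X}=\frac{f^3H}{4\beta},\label{eq:Sigma}\\
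H(s)=(1-s)^2\left[(5-3\beta)(1+2s)+\beta s^2(1+8s)\right].\label{eq:H}
\end{gather}
To the same order $C=bb^T$ and $\det G=K$. Therefore $B_+=c_+^2=|b|^2=X$, and
\begin{align}
c_-^2&=\frac{Kn_1n_2}{X}=\tfrac34(1-s^2)^2(1+\beta s^2)f^3g,\label{eq:c}\\
B_-&=\frac{n_1\Sigma^2}{n_2X}=\frac{\eps\,(1+\beta s^2)f^4H^2}{24(1+\beta)^2(1-s^2)}.\label{eq:B}
\end{align}

Since $\omega R/c_+=O(\sqrt\eps)$, the fast-sound term in \cref{eq:secular} reduces to $-\omega^2R^2/3$. The slow-sound term has the small weight $B_-=O(\eps)$, so a root lies close to each of its poles,
\begin{equation*}
\omega_j=j\pi c_-/R,\qquad j=1,2,\dots
\end{equation*}
The breathing mode is $j=1$. Near a pole the slow-sound term is $B_-\omega_j/(\omega-\omega_j)$, and hence
\begin{equation}
\omega=\omega_j-\frac{iB_-}{R\,(Y-i\omega_jR/3)}.\label{eq:root}
\end{equation}
Set $y=\re Y_0/(\omega_jR)$. In the hydrodynamic regime $Y=\omega_jR(y+iy^2)$, so that
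\begin{equation*}
|Y-i\omega_jR/3|^2=\tfrac19(\omega_jR)^2(1+3y^2+9y^4).
\end{equation*}
This also holds at leading order in the halo regime, where $Y$ and $y$ are both small. The denominator in \cref{eq:root} is thus never small, which justifies the expansion about the pole.

The main result follows. The amplitude decay rate $\gamma=-\im\omega$ is
\begin{equation}
\boxed{\;\gamma=\frac{9B_-}{\omega_jR^2}\,\frac{y}{1+3y^2+9y^4},\qquad
y^2=\frac{1}{2(\omega_jR)^2}\times\begin{cases}0,&\mu_1\leq-\omega_j,\\ \mu_1+\omega_j,&-\omega_j\leq\mu_1\leq0,\\ \mu_1+\sqrt{\mu_1^2+\omega_j^2},&\mu_1\geq0,\end{cases}\;}\label{eq:main}
\end{equation}
with $c_-$ and $B_-$ given by \cref{eq:c,eq:B}, and $s=0$ for $\mu_1\leq0$. At fixed $n_G>0$ the relative corrections are $O(\eps)$ and $O(1/R)$. The latter grows to $O(R^{-1/2})$ when $|\mu_1|\lesssim\omega_j$. Near a zero of $H$ these are absolute corrections to $H$, and close to threshold $\mu_1+\omega_j$ should be read as $\mu_1+\re\omega$. The surface broadens as $s\to1$, where the large-droplet condition becomes $c_-R\gg1$.

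While the gas is much less dense than the liquid, $s\ll1$, the breathing mode has $\omega_1=\sqrt3\pi/(2R)$ and
\begin{equation}
\frac{\gamma}{\omega_1}=\frac{\eps}{2\pi^2}\left(\frac{5-3\beta}{1+\beta}\right)^2\frac{y}{1+3y^2+9y^4}.\label{eq:simple}
\end{equation}
The imbalance now enters only through $y$, which increases with $\mu_1$. Decay begins at $\mu_1=-\omega_1$, as observed in Ref.~\cite{flynn1}, and has a square-root onset. At $\mu_1=0$ the rate is proportional to $N_2^{-1/2}$. By \cref{eq:mu}, it then \emph{grows} as $(N_G\omega_r^3)^{1/5}$ while $\omega_1\ll\mu_1\ll1$. The only stationary point is at $27y^4+3y^2=1$, which is a maximum with
\begin{equation}
\mu_1=\frac{(\sqrt{13}-1)\pi^2}{24}\approx1.07,\qquad N_G\omega_r^3\approx5.6,\qquad \frac{\gamma}{\omega_1}\approx0.012\,\eps\left(\frac{5-3\beta}{1+\beta}\right)^2.\label{eq:max}
\end{equation}
Well beyond it, the rate falls as $n_G^{-3/2}\propto(N_G\omega_r^3)^{-3/5}$.

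When $s$ is of order one, $y\gg1$, and \cref{eq:main} becomes
\begin{equation}
\gamma=\frac{B_-\omega_1^2R}{n_G^{3/2}}\propto\frac{f^4g}{R}\times(s^{-2}+\beta)^{3/2}\times(1-s^2)\sqrt{1+\beta s^2}\times H^2 .\label{eq:dense}
\end{equation}
At fixed $N_2$ the radius increases with $s$, so the first two factors decrease. The third decreases for $\beta\leq2$. For the fourth,
\begin{equation*}
H'=-10s(1-s)\left[3-2\beta(1+s-2s^2)\right],
\end{equation*}
and $1+s-2s^2\leq9/8$, so $H$ is positive and decreasing if $\beta\leq4/3$. For these mixtures, which include $a_{11}=a_{22}$, \cref{eq:max} is the only maximum between the onset of emission and dissolution.

\subsection{Varying droplet size \label{sec:size}}

A conservation law explains why the decay is so slow, and applies at any $R$. Suppose that the mode lies below the threshold for emitting minority atoms. Let $Q$ be the fluctuation in the number of majority atoms within a fixed sphere enclosing the droplet. As $N_2$ is constant, $Q$ is the integral of $\delta(n_1-\beta n_2)$. The equation for $\theta_1$ contained in \cref{eq:gp} then gives, exactly at linear order,
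\begin{equation}
Q=\int\left[u_1+\delta\!\left(\frac{\nabla^2\sqrt{n_1}}{2\sqrt{n_1}}-\alpha X^{3/2}\right)\right]d^3r .\label{eq:Q}
\end{equation}

Take $\eps\to0$ with $R$ and $\eps n_G>0$ fixed, and consider a mode localised on the droplet, with frequency of order one and relative amplitude $\mathcal A$. Its energy $E$ is of order $\mathcal A^2/\eps$. Each density fluctuates by $\mathcal A/\eps$, yet every term in \cref{eq:Q} is only $O(\mathcal A)$. The wavelength in the gas, of order $\eps^{-1/2}$, is large compared with $R$. The droplet is therefore a point source, radiating the power $\omega^4|Q|^2/(8\pi n_Gc_G)$ \cite{landau}. Equating this to $2\gamma E$ gives
\begin{equation}
\gamma=\frac{\omega^4|Q|^2}{16\pi n_G^{3/2}E}=O(\eps^{5/2}).\label{eq:any}
\end{equation}
An impermeable drop would have $Q\sim n_G\mathcal A$, and a rate larger by $\eps^{-2}$. At any size, then, the droplet expands through a dense gas while barely displacing it.

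\Cref{eq:Q} also checks \cref{eq:main} by a different route. In a large core, at leading order in $\eps$, the currents obey $n_1v_1=\beta n_2v_2$, and $\beta u_1+u_2=K\delta n_2$ vanishes at $r=R$. Hence $u_1=\varphi+\beta Kn_2\delta n_2/X$. The core has $\int\delta n_2\,d^3r=-4\pi R^2n_2\zeta$, and the moving surface adds $4\pi R^2\zeta(X^{3/2}-n_G^{3/2})$ to $\int X^{3/2}d^3r$. Collecting these terms,
\begin{equation}
Q=4\pi R^2\left(\Sigma\zeta+R\varphi/3\right),\label{eq:Qlarge}
\end{equation}
with $\Sigma$ exactly as in \cref{eq:Sigma}. Thus $\Sigma$ is the number of atoms drawn from the gas per unit volume of expansion at fixed $\mu_1$. The outflow is $i\omega Q=4\pi R^2Y\varphi$, which fixes $\varphi=i\omega\Sigma\zeta/(Y-i\omega R/3)$. Dividing the radiated power $2\pi R^2|\varphi|^2\re Y$ by $2E$, where $E=\pi R^3\omega^2|\zeta|^2n_2X/n_1$, reproduces the decay rate in \cref{eq:root}.

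Finite-size corrections are largest in the halo regime, where $\varphi\simeq-3\Sigma\zeta/R$. The Appendix shows that the emitted amplitude there is proportional to $\varphi-2\omega\zeta\im Y_0$. The motion of the halo therefore replaces
\begin{equation}
\Sigma\to\Sigma-\tfrac23\omega_1R\,|\im Y_0| ,\label{eq:shift}
\end{equation}
while the other corrections of order $R^{-1/2}$ multiply the rate. At $\mu_1=0$ the new term is $2.1R^{-1/2}$, against $\Sigma=1/2$ for $\beta=1$. \Cref{eq:simple} thus requires $R\gg18$ at this point.

The droplet of Ref.~\cite{flynn2} has $R\approx5.4$, and a breathing frequency comparable to its binding energy. It lies outside the range of the expansion, and no quantitative comparison is claimed. However, the largest imbalance used there corresponds to $\mu_1\approx1.0$. Across that whole range of gas densities \cref{eq:simple} increases, so the reported decrease does not carry over to large droplets.

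\subsection{Varying trap strength \label{sec:trap}}

Besides setting $\mu_1$, the trap returns the emitted wave. In a hydrodynamic cloud, at leading order in $\eps$, this wave obeys $\omega^2u_1=-\nabla\cdot[(\mu_1-V)\nabla u_1]$ \cite{stringari}. The function $ru_1$ satisfies Legendre's equation, and the solution regular at the edge of the cloud is
\begin{equation*}
u_1\propto P_\nu(r/R_G)/r,\qquad\nu(\nu+1)=2+2\omega^2/\omega_r^2 .
\end{equation*}
For $\omega\gg\omega_r$, one has $P_\nu(\cos\vartheta)\propto\cos[(\nu+\tfrac12)\vartheta-\pi/4]/\sqrt{\sin\vartheta}$. Evaluating $Y=n_Gu_1'/(i\omega u_1)$ at $R\ll R_G$ gives
\begin{equation}
Y=\sqrt{n_G}\,\frac{1+ie^{i\omega T}}{1-ie^{i\omega T}}+\frac{in_G}{\omega R},\qquad T=\frac{2\sqrt2}{\omega_r}\arccos\frac{R}{R_G}\simeq\frac{\sqrt2\,\pi}{\omega_r}.\label{eq:Ytrap}
\end{equation}
With this admittance, \cref{eq:secular} gives the discrete radial spectrum of the droplet and cloud together.

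Each power of $e^{i\omega T}$ in the expansion of \cref{eq:Ytrap} is an echo delayed by a further time $T$, and the undelayed term is \cref{eq:Yd}. \Cref{eq:main} is therefore the decay rate before the first recombination event, which is the quantity fitted in Ref.~\cite{flynn2}. Free atoms return after $\pi/\omega_r$ \cite{flynn2}, so a hydrodynamic cloud lengthens this window by a factor of $\sqrt2$.

\section{UNDAMPED MODES \label{sec:silent}}

The two terms of $\Sigma$ in \cref{eq:Sigma} have opposite signs. The first comes from the change in the LHY potential, and the second from the chemical potential gradient that accelerates the majority atoms. This section considers what happens when they cancel.

By \cref{eq:BB}, $\Sigma=0$ means that $b$ is an eigenvector of $C$, which for small $\eps$ is the fast one. The slow standing wave $w=e_-\sin(j\pi r/R)/r$ then has $w(R)=0$ and $b\cdot w'(R)=0$. It satisfies every matching condition with the gas at rest. Although the surface moves and the gas has excitations at the same frequency, nothing is emitted, and there are no recombination events. Such a mode is a bound state in the continuum \cite{hsu}.

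For small $\eps$, \cref{eq:H} places the zero at
\begin{equation}
\frac{s^2(1+8s)}{1+2s}=3-\frac5\beta .\label{eq:silent}
\end{equation}
The left-hand side increases strictly from $0$ to $3$ on $0<s<1$. There is therefore no such gas density if $\beta<5/3$, and exactly one if $\beta>5/3$, that is, if $a_{22}/a_{11}>25/9$.

Finite-size corrections shift this zero but do not remove it. At real $\omega$ the radial equations can be written with real coefficients, and only one channel is open. A mode with no wave in that channel must satisfy three real linear conditions on the two amplitudes $A_\pm$, which at leading order are $w(R)=0$ and $b\cdot w'(R)=0$. One condition eliminates $A_+$, because $\sin(\omega R/c_+)\neq0$. The other two are small perturbations of $\sin(\omega R/c_-)=0$ and $\Sigma=0$. These equations have a non-degenerate solution in the two unknowns $\omega R$ and $s$, which therefore persists. This is the usual counting for bound states obtained by tuning a parameter \cite{hsu}.

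The end of the line $\Sigma=0$, at $n_G\to0$, can be found without expanding in $\eps$. There $\Delta=n_1$, so the condition is $(Gn)_1=(Gn)_2$, with $n=(n_1,n_2)^T$. The mean-field and LHY energies are homogeneous of degrees $2$ and $5/2$, which gives
\begin{equation*}
(Gn)_1=\mu_1+\tfrac12\alpha X^{3/2},\qquad(Gn)_2=\mu_2+\tfrac12\beta^2\alpha X^{3/2}.
\end{equation*}
At $P=\mu_1=0$, homogeneity also gives $\mu_2n_2=\E=-\alpha X^{5/2}/5$. The condition thus fixes $X/n_2=5(\beta^2-1)/2$, so that $\rho\equiv n_1/n_2=(3\beta^2-5)/2$. Next, $\mu_1=0$ gives $\alpha X^{3/2}=-n_2(\rho+\eta\beta)$, and $P=0$ becomes
\begin{equation*}
\tfrac12\rho^2+\eta\beta\rho+\tfrac12\beta^2=\tfrac35(\rho+\beta^2)(\rho+\eta\beta)=(\rho+1)(\rho+\eta\beta).
\end{equation*}
This rearranges to $(\rho+1)^2=1+\beta^2-2\eta\beta$, or
\begin{equation}
9(a_{22}-a_{11})^2=4a_{11}(a_{11}+a_{22}-2a_{12}).\label{eq:magic}
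\end{equation}
The physical branch, with $\rho>0$, tends to $a_{22}/a_{11}=25/9$ as $\eps\to0$, in agreement with \cref{eq:silent}.

The $^{39}$K droplet mixture lies near this value, with $\beta\approx1.5$ when the state $|F=1,m_F=-1\rangle$ is in excess \cite{pelayo}. Putting the other state in excess replaces $\beta$ by $1/\beta$. For $\beta=3/2$, this multiplies the leading-order rate in \cref{eq:simple} by $81$ at equal $R$ and $\mu_1$. The damping of a sufficiently large potassium droplet should thus depend strongly on the sign of the imbalance.

\section{DISCUSSION \label{sec:disc}}

This work has determined the breathing frequency and decay rate of a large imbalanced droplet as functions of imbalance, weak confinement and the three scattering lengths. \Cref{sec:breath} reduced the linearised dynamics to a single equation, which covers bound, saturated and immersed droplets. The resulting rate rises from threshold, peaks at $\mu_1\approx1.07$ and then falls. The protection by the surrounding gas seen in Ref.~\cite{flynn2} is therefore absent for large droplets at low gas density. At high gas density it holds at every size, provided that minority atoms cannot be emitted. \Cref{sec:silent} showed that unequal intraspecies scattering lengths can remove the emission completely.

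These results concern linear oscillations at zero temperature. Three-body losses and nonlinear decay are not included, and would limit the lifetime of the undamped modes. No closed form has been obtained for small droplets in a dilute gas, or for traps strong enough to compress the core. \Cref{eq:main,eq:silent} could be tested with the spherically symmetric methods of Ref.~\cite{flynn2}, applied to larger droplets.

The derivation of \cref{eq:secular} uses the energy of the liquid only through $G$. It therefore extends to heteronuclear mixtures, on dividing $C_{ij}$ by $\sqrt{m_im_j}$ and $b_i$ by $\sqrt{m_i}$, with masses in units of $m_1$. The same matching conditions could also be applied to the embedded modes found in two dimensions \cite{bristy}.

\appendix*
\section{RESPONSE OF THE HALO}

Write $\psi_1=e^{-i\mu_1t}(\psi+\chi+i\psi\theta_1)$, with $\psi$ given by \cref{eq:halo}. Linearising gives
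\begin{equation*}
L_+\chi=\psi u_1,\qquad L_-(\psi u_1)=\omega^2\chi,\qquad L_\pm=-\tfrac12\partial_x^2+(2\pm1)\psi^2-\mu_1 .
\end{equation*}
Hence $F=\psi u_1$ obeys $L_+L_-F=\omega^2F$. Near the surface, $\psi\simeq1/x$ and $v_1\simeq\dot\zeta+J/\psi^2$. Matching to the surface therefore requires
\begin{equation}
u_1=\varphi+i\omega\dot\zeta\,x+\tfrac13i\omega Jx^3+O(x^4).\label{eq:small}
\end{equation}
The solutions below are the known continuum modes of the dark \cite{chen} and bright \cite{kaup} solitons, continued to the singular profiles of \cref{eq:halo}.

\emph{Positive $\mu_1$.} Here $\psi'=\mu_1-\psi^2$. For $F=e^{ikx}(\psi-ik/2)$, differentiation gives
\begin{equation*}
L_-F=\tfrac12k^2F-\tfrac12ik\,e^{ikx}\psi',\qquad L_+(e^{ikx}\psi')=\left(\tfrac12k^2+2ik\psi\right)e^{ikx}\psi' .
\end{equation*}
With $L_+=L_-+2\psi^2$, it follows that $L_+L_-F=(\mu_1k^2+k^4/4)F$. The outgoing root $k_1>0$ and the evanescent root $k_2$ satisfy $k_1^2+k_2^2=-4\mu_1$ and $k_1k_2=2i\omega$. Thus $Y_0\equiv(k_1+k_2)/(2i)=\sqrt{\mu_1-i\omega}$. At small $x$,
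\begin{equation*}
F/\psi=1+\tfrac12ikx+\tfrac1{12}i(k^3+2\mu_1k)x^3+O(x^4).
\end{equation*}
For a superposition of the two roots with amplitudes $A_1$ and $A_2$, \cref{eq:small} gives
\begin{equation*}
\sum_lA_l=\varphi,\qquad\sum_lA_lk_l=2\omega\dot\zeta,\qquad\sum_lA_l(k_l^3+2\mu_1k_l)=4\omega J .
\end{equation*}
Both roots obey $k_l^3=(k_1^2+k_1k_2+k_2^2)k_l-k_1k_2(k_1+k_2)$, which is $k_l^3+2\mu_1k_l=4\omega Y_0-2Y_0^2k_l$. Therefore $J=Y_0\varphi-Y_0^2\dot\zeta$. The outgoing amplitude is $A_1\propto\varphi+ik_1\dot\zeta$, where $k_1=-2\im Y_0$.

\emph{Negative $\mu_1$.} Let $h=q\coth qx$, so that $\psi'=-h\psi$, $h'=-\psi^2$ and $h^2=q^2+\psi^2$. The functions $F_\pm=e^{\lambda x}[(h-\lambda)^2\pm\psi^2]$ satisfy
\begin{equation*}
L_\pm F_\pm=\tfrac12(q^2-\lambda^2)F_\mp .
\end{equation*}
Thus $F=F_-$ is a solution when $q^2-\lambda^2=\pm2\omega$. The admissible roots are $\lambda_1=ik$ and $\lambda_2=-p$, with $k=\sqrt{2(\omega+\mu_1)}$ and $p=\sqrt{2(\omega-\mu_1)}$. At small $x$,
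\begin{equation*}
F_-/\psi=-2\lambda+(q^2-\lambda^2)x+\tfrac16(q^2-\lambda^2)^2x^3+O(x^4).
\end{equation*}
\Cref{eq:small} now gives $A_1-A_2=i\dot\zeta/2$ and $A_1+A_2=iJ/(2\omega)$, together with
\begin{equation*}
\varphi=-2ikA_1+2pA_2=\frac{k+ip}{2\omega}J+\frac{k-ip}{2}\dot\zeta .
\end{equation*}
Since $k^2+p^2=4\omega$, this is again $J=Y_0\varphi-Y_0^2\dot\zeta$, now with $Y_0=(k-ip)/2$. For $\omega<-\mu_1$, both $k$ and $Y_0$ are imaginary and nothing is emitted. Otherwise the outgoing amplitude is $A_1\propto J+\omega\dot\zeta=Y_0(\varphi+ip\dot\zeta)$, where $p=-2\im Y_0$.

This establishes \cref{eq:Y0}. For either sign of $\mu_1$, setting $\dot\zeta=-i\omega\zeta$ gives $A_1\propto\varphi-2\omega\zeta\im Y_0$, as used in \cref{eq:shift}.

\end{document}
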